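\documentclass[preprint,amsmath,amssymb,aip]{revtex4-1}
\usepackage{bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Amplitude Mediated Chimera States at Every Fraction of Inactive Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider globally coupled Ginzburg-Landau oscillators of which a fraction $p$ is inactive. Simulations have shown amplitude mediated chimeras up to $p=0.9$, in a parameter domain that shrinks as $p$ grows. We prove that permanent chimeras exist for every $p<1$ and all large system sizes, at the oscillator parameters used in those simulations. The same holds at any shear if the inactive oscillators are sufficiently damped or if $p$ is close to one. Over a bounded range of the coupling phase, the area of the existence domain is of exact order $1-p$ as $p\to1$. The upper bound holds for every system size. The lower bound comes from the Takens-Bogdanov point of a single driven oscillator, near which the mean field is shown to disperse a group of oscillators along a limit cycle.
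\end{abstract}

\maketitle

{\bf In a chimera state some oscillators of a population move in unison while others, identical to them, do not. A population ages when some of its members lose the ability to oscillate. It is natural to ask how much aging a chimera can tolerate, and simulations have suggested that the answer is a great deal. Here we show that there is no limit. Any positive fraction of active oscillators can sustain a chimera for all time, provided the population is large and the coupling is suitably chosen. What aging takes away is the freedom to choose the coupling. The admissible coupling strengths contract to a single value, in proportion to the fraction of oscillators that remain active. In this limit the inactive majority acts as a linear filter, which changes the strength and the phase of the coupling among the survivors.}

\section{Introduction}

Chimera states were found in non-locally coupled phase oscillators \cite{KB,AS} and have since been seen in many other settings \cite{PA}. Sethia and Sen \cite{SS} identified them in the globally coupled complex Ginzburg-Landau equation \cite{HR,NK}, where they depend on the amplitude degree of freedom and are called amplitude mediated chimeras (AMCs). They traced these states to the coexistence of a node with a limit cycle or a spiral in a single driven oscillator, whose bifurcations were known from Refs.~\onlinecite{GP,CHR}. Later work related AMCs to clustering \cite{SK} and computed their Lyapunov spectra \cite{HKK}. Cluster states of the same equation have been analyzed in detail \cite{KHK,KFHK,TWK}, as have populations spread along a closed curve \cite{CP}. The published evidence known to us for AMCs in large populations is numerical.

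The aging model of Daido and Nakanishi \cite{DN1} makes a fraction $p$ of the oscillators inactive. They found the threshold at which collective oscillation stops, and a horn-shaped parameter region in which the active oscillators split into clusters \cite{DN2}. Mukherjee and Sen \cite{MS} studied AMCs in this model by simulating $201$ oscillators. They observed that the inactive oscillators form a second coherent cluster, that AMCs persist at $p=0.9$, and that their domain moves to stronger coupling while its area tends to zero. Their mean field explanation relies on fitted values of the amplitude and frequency of the mean field. It does not decide whether AMCs are permanent, whether they reach every $p<1$, or how fast their domain shrinks. We answer these three questions with proofs.

Section II gives the model and the definitions. Section III states the results and proves the bounds that confine the existence domain. Section IV constructs the chimeras from the driven oscillator equation. Section V summarizes the results and their limitations.

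\section{Model Equations}

The model is
\begin{equation}\label{model}
\dot W_j=\alpha_jW_j-(1+iC_2)|W_j|^2W_j+K(1+iC_1)(\overline W-W_j),\qquad
\overline W=\frac1N\sum_{l=1}^NW_l ,
\end{equation}
with $K>0$. There are $Np$ inactive oscillators with $\alpha_j=-b<0$, and the rest are active with $\alpha_j=a>0$. Throughout, $0<p<1$ and $Np$ is an integer. Complex conjugation reverses the signs of $C_1$ and $C_2$, so we may take the shear $C=C_2$ to be nonnegative. We write
\[
q=1-p,\qquad c=1+iC=se^{i\gamma},\qquad s=\sqrt{1+C^2},\qquad \sigma=\sin\gamma=C/s .
\]
All active oscillators obey the same driven equation, so two that start apart never meet. Arguments of complex functions are taken continuous in time.

We use a weak notion of chimera for exclusion and a strong one for existence. A solution with distinct active oscillators is \emph{rigid} if, after at most one active oscillator is left out, all the angles
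\begin{equation}\label{angle}
\arg(W_j-W_k)-\arg W_l\qquad(j\ne k;\ j,k,l\text{ active})
\end{equation}
stay bounded as $t\to\infty$. The remaining active oscillators then have bounded phase differences and do not wind around one another. This rules out a group with a spread of mean frequencies, as seen in Ref.~\onlinecite{SS}, and any weak chimera \cite{AB} among those oscillators. Let $\mathcal D_p$ be the set of $(C_1,K)$ for which, for some $N$, there is a solution with distinct active oscillators that is not rigid and does not tend to zero.

Given $\eta>0$, a solution is an \emph{$\eta$-AMC} if the active oscillators split into a group $\mathcal C$ of at least two members and a group $\mathcal J$ of $n\ge3$ members, with the following properties.
\begin{enumerate}
\item[(i)] The group $\mathcal C$ synchronizes, and so do the inactive oscillators. The two clusters have amplitudes bounded away from zero and a bounded phase difference.
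\item[(ii)] For all $j\ne k$ in $\mathcal J$ and $l\in\mathcal C$, the angle (\ref{angle}) grows at least linearly in absolute value.
\item[(iii)] For some $r_0>0$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\frac{\#\{(j,k)\in\mathcal J^2:|W_j-W_k|<r_0\}}{n^2}\,dt\le\eta .
\]
\end{enumerate}
Condition (iii) measures incoherence by pairwise distances, in the spirit of Ref.~\onlinecite{class}. It forbids any cluster that holds more than a fraction $\sqrt\eta$ of $\mathcal J$.

Let $\mathcal D_p^\eta$ be the set of $(C_1,K)$ with the following property. For all large $N$ there is a nonempty open set of initial conditions, almost every point of which gives an $\eta$-AMC. Here $r_0$ must be independent of $N$, and both $\mathcal C$ and $\mathcal J$ must hold fractions of the population that are bounded below independently of $N$. Clearly $\mathcal D_p^\eta\subset\mathcal D_p$.

\section{Amplitude Mediated Chimera States}

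The first result confines the existence domain. Put
\[
\kappa_0=K(1+iC_1),\qquad g=q|\kappa_0|\Big(1+\frac{p|\kappa_0|}{b+qK}\Big).
\]

\medskip\noindent{\bf Theorem 1.} {\it The following hold for every $N$.

(a) If $K(pb-qa)\ge ab$, every solution tends to zero.

(b) If $K\le a-5sg$, every solution with distinct active oscillators is rigid.

(c) If $(s-2)g^2(a+g)<(b+K)^3$, the inactive oscillators synchronize in every solution.}
\medskip

The threshold in (a) is that of Daido and Nakanishi \cite{DN1}; we include a short global proof. Part (c) shows that the coherent inactive cluster seen in Ref.~\onlinecite{MS} is unavoidable when $C\le\sqrt3$, and also when $p$ is close to one.

The second result shows that the domain never disappears. Define
\begin{equation}\label{ren}
\mathcal G(C_1)=\frac{a(a+b)(1+iC_1)}{b-iaC_1},\qquad G_*=-\frac{is}{2}e^{2i\gamma}.
\end{equation}
The argument of $\mathcal G$ is $\arctan C_1+\arctan(aC_1/b)$. Hence $(C_1,\varrho)\mapsto\mathcal G(C_1)/\varrho$ is a diffeomorphism from $\mathbb R\times(0,\infty)$ onto $\mathbb C\setminus(-\infty,0]$. Let $(C_1^*,\varrho^*)$ be the preimage of $G_*$.

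\medskip\noindent{\bf Theorem 2.} {\it Let $C\ge0$ and $\eta>0$ be arbitrary.

(a) If $b\ge a\max(1,C^2/2-1)$, then $\mathcal D_p^\eta$ contains a nonempty open set for every $p\in(0,1)$.

(b) Let $a,b>0$ be arbitrary. Every neighborhood of $(C_1^*,\varrho^*)$ contains a nonempty open set $\mathcal V$ such that, for all $p$ close enough to one,
\[
\{(C_1,\,a-(1-p)\varrho):(C_1,\varrho)\in\mathcal V\}\subset\mathcal D_p^\eta .
\]}

Part (a) includes the values $a=b=1$, $C_2=2$ of Ref.~\onlinecite{MS}, and it includes zero shear. For $a=b$ the window in (b) lies near
\[
C_1=\frac{C-1}{C+1},\qquad K=a\Big[1-\frac{4(1-p)}{\sqrt{1+C^2}}\Big].
\]
The proof of (b) also shows that the active and inactive clusters have amplitudes of order $(1-p)^{1/2}$ and $(1-p)^{3/2}$, and that they rotate at the frequency $-aC_1+O(1-p)$.

Together the theorems give the rate of shrinkage.

\medskip\noindent{\bf Corollary.} {\it Fix $a,b,C,\eta$ and $\Lambda>|C_1^*|$. As $p\to1$, the part of $\mathcal D_p$ with $|C_1|\le\Lambda$ lies in a strip $|K-a|=O(1-p)$. The part of $\mathcal D_p^\eta$ with $|C_1|\le\Lambda$ contains an open set whose area is a fixed positive multiple of $1-p$.}
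\medskip

Indeed, Theorem 1(a) gives $K<ab/(pb-qa)=a+O(q)$ on $\mathcal D_p$. Then $g=O(q)$, and Theorem 1(b) gives $K>a-O(q)$. The set in Theorem 2(b) has area $q|\mathcal V|$. So the area is of exact order $1-p$ for any definition of a chimera that lies between our two.

\medskip\noindent{\it Proof of Theorem 1.} Let $x$ and $y$ be the root mean square amplitudes of the active and inactive oscillators, and let $\mathcal E=qx^2+py^2$. Since $|\overline W|\le qx+py$, Eq.~(\ref{model}) gives
\[
\tfrac12\dot{\mathcal E}\le-\mathcal E^2-\big[q(pK-a)x^2-2Kpq\,xy+p(b+qK)y^2\big].
\]
Thus all solutions are bounded. The bracket is nonnegative when $K(pb-qa)\ge ab$, which proves (a).

Let $R$ be the largest active amplitude and $R_\infty=\limsup R$. Averaging over the inactive oscillators gives $y\dot y\le-(b+qK)y^2+q|\kappa_0|Ry$. Hence $\limsup y\le q|\kappa_0|R_\infty/(b+qK)$, and
\begin{equation}\label{drive}
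\limsup|\kappa_0\overline W|\le gR_\infty .
\end{equation}
An active amplitude $\rho$ obeys $\dot\rho\le(a-K)\rho-\rho^3+|\kappa_0\overline W|$, so
\begin{equation}\label{Rinf}
R_\infty^2\le\max(0,a-K+g).
\end{equation}
The inactive amplitudes likewise have upper limit at most $g\sqrt{a+g}/(b+K)$. The symmetric part of the Jacobian of a driven inactive oscillator has the eigenvalues $-(b+K)+(-2\pm s)|W|^2$. Under the hypothesis of (c) these are negative on a disc that eventually contains all inactive oscillators, which proves (c).

For (b), put
\begin{equation}\label{scale}
\mu=a-K,\qquad\tau=\mu t,\qquad w_j=\mu^{-1/2}e^{iKC_1t}W_j .
\end{equation}
Each active oscillator satisfies $w'=w-c|w|^2w+h(\tau)$ with a common drive $h$. By (\ref{drive}) and (\ref{Rinf}), $\limsup|h|\le(g/\mu)\sqrt{1+g/\mu}<1/(4s)$. We restrict attention to times after which $|h|\le1/(4s)$.

On $1/(3s)\le\rho\le4/5$ we have $\rho-\rho^3>1/(4s)$. Each oscillator therefore either stays in the disc $|w|<1/(3s)$ or eventually stays in $|w|\ge4/5$. In that disc the derivative of the cubic term has norm at most $3s|w|^2\le1/3$, so the distance between two oscillators staying there would grow exponentially. At most one oscillator stays there, and we leave it out.

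For two of the others let $\Delta=\log w_j-\log w_k$, with any choice of branches. Applying the mean value theorem in integral form to the equation for $\log w$ gives, at late times,
\[
\Delta'=-2c\rho_*^2\re\Delta-h_*\Delta,\qquad\rho_*^2\ge\frac{16}{25},\quad|h_*|\le\frac5{16s}.
\]
So $\vartheta=\arg\Delta$ satisfies
\[
\vartheta'=-s\rho_*^2\,[\sigma+\sin(\gamma-2\vartheta)]-\im h_* .
\]
We have $s(1-\sigma)\ge1/(2s)$ and $8/25>5/16$. Hence $\vartheta'>0$ at $\vartheta=\gamma/2+\pi/4$ and $\vartheta'<0$ at $\vartheta=\gamma/2+3\pi/4$, both modulo $\pi$. The sectors between these angles are forward invariant, so $\arg(\Delta+2\pi im)$ is bounded for each integer $m$.

One of these sectors lies in the upper half plane and contains the positive imaginary axis in its interior. It contains $\Delta+2\pi im$ for some large $m$, and the opposite sector contains $\Delta-2\pi im$. Thus $\im\Delta$ is bounded, as is $\re\Delta$. On a rectangle containing $\Delta(\tau)$, the function $e^\Delta-1$ is a finite product of factors $\Delta+2\pi im$ and a holomorphic function without zeros. Therefore $\arg(W_j-W_k)-\arg W_k=\arg(e^\Delta-1)$ is bounded. Since all the phase differences $\im\Delta$ are bounded, so are the angles (\ref{angle}). \hfill$\square$

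\section{Mean Field Theory}

We now prove Theorem 2. As in Refs.~\onlinecite{CHR,SS,MS} we use a single driven oscillator, but we determine the drive self-consistently and retain its response to the incoherent group.

\medskip\noindent{\it Reduced equations.} Let $0<K<a$. In the variables (\ref{scale}) the model is
\[
w_j'=\tilde\alpha_jw_j-c|w_j|^2w_j+\kappa\overline w,
\]
where $\tilde\alpha_j=1$ for active and $\tilde\alpha_j=-\lambda$ for inactive oscillators, and
\begin{equation}\label{lam}
\kappa=\kappa_0/\mu,\qquad k=\re\kappa,\qquad\beta=b/a,\qquad\lambda=(b+K)/\mu=k+\beta(1+k).
\end{equation}
The parameters $(C_1,K)$ correspond one to one to the values of $\kappa$ with $k>0$.

Consider a two-cluster state with the active oscillators at $Ae^{-i\Omega\tau}$, $A>0$, and the inactive ones at $Ie^{-i\Omega\tau}$. Put $x_A=A^2$, $x_I=|I|^2$, $h=\kappa(qA+pI)$ and $F=|h|$. The equations for this state are $h=GA=LI$ with
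\begin{equation}\label{sc}
G=-1-i\Omega+cx_A,\qquad L=\lambda-i\Omega+cx_I,\qquad\frac1\kappa=\frac qG+\frac pL .
\end{equation}
Note that $G$ determines $x_A$, $\Omega$ and $h$. A further active oscillator of negligible weight obeys, in the rotating frame,
\begin{equation}\label{driven}
B'=(1+i\Omega)B-c|B|^2B+h .
\end{equation}

Now add a small input $q\zeta(\tau)$ to the mean field. Let the clusters move to $A(1+\alpha)$ and $I(1+\iota)$. Let the frame frequency change by $\hat\Omega$ and the drive by $\hat h=hf$. To first order,
\begin{equation}\label{lin0}
\alpha'=J_A\alpha+Gf+i\hat\Omega,\qquad\iota'=J_I\iota+Lf+i\hat\Omega,\qquad
f=\frac{q\kappa}G\Big(\alpha+\frac\zeta A\Big)+\frac{p\kappa}L\iota ,
\end{equation}
where $J_A\alpha=-G\alpha-2cx_A\re\alpha$ and $J_I\iota=-L\iota-2cx_I\re\iota$. We regard these as real $2\times2$ matrices. They also govern small differences within each cluster.

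Choose the frame so that $\alpha=u$ is real. Put $d=u-\iota$ and
\[
P=G-q\kappa=\frac{p\kappa G}L,\qquad Q=L-p\kappa=\frac{q\kappa L}G,\qquad S=P+Q .
\]
Then (\ref{lin0}) becomes
\begin{equation}\label{lin}
\begin{aligned}
u'&=-2x_Au-\re(Pd-q\kappa\zeta/A),\\
d'&=-Sd-2c\,[(x_A-x_I)u+x_I\re d]+(q\kappa-Q)\zeta/A,\\
\hat\Omega&=2Cx_Au+\im(Pd-q\kappa\zeta/A),\qquad\hat h=A(Gu-Pd)+q\kappa\zeta .
\end{aligned}
\end{equation}
Let $\mathsf A$ be the $3\times3$ matrix of this system for $(u,d)$. Let $\chi(z)$ be its transfer matrix from $\zeta\in\mathbb R^2$ to $\bm\pi=(\hat\Omega,\hat h)\in\mathbb R^3$. We call a matrix stable if all its eigenvalues have negative real part.

The map $\mathsf Sd=Sd+2cx_I\re d$ satisfies $\re(\bar d\,\mathsf Sd)\ge S_0|d|^2$, where by (\ref{lam})
\[
S_0=\re S-(s-1)x_I=\re G+\beta(1+k)+(2-s)x_I .
\]
If $S_0>0$, then $\|(z+\mathsf S)^{-1}\|\le1/S_0$ for $\re z\ge0$. An eigenvalue of $\mathsf A$ in that half plane would require $|z+2x_A|\le2s|P|\,|x_A-x_I|/S_0$. Therefore
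\begin{equation}\label{gain}
\mathsf A\text{ is stable if }\ x_I<x_A\ \text{ and }\ s|P|<S_0 .
\end{equation}

\medskip\noindent{\it From the driven oscillator to a chimera.} Suppose that (\ref{driven}) has a hyperbolic attracting limit cycle $X(\theta)$, with $\theta'=\nu$. Extend $\theta$ smoothly to a neighborhood of the cycle as the asymptotic phase \cite{Gu}. Define the sensitivity $\bm U(\theta)\in\mathbb R^3$ on the cycle by $\bm U\cdot\bm\pi=\nabla\theta\cdot(i\hat\Omega X+\hat h)$. In terms of the Fourier coefficients of the real vector functions $\bm U$ and $X$, put
\begin{equation}\label{Gam}
\Gamma_m=2\re\big[im\,\bm U_m\cdot\chi(-im\nu)X_{-m}\big],\qquad m\ge1,
\end{equation}
where the dot product is bilinear.

\medskip\noindent{\bf Lemma 1.} {\it Suppose that a two-cluster state satisfies the following conditions for an integer $M\ge1$.

(H1) The matrices $J_A$, $J_I$ and $\mathsf A$ are stable.

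(H2) Equation (\ref{driven}) has a hyperbolic attracting limit cycle, and its Jacobian has non-real eigenvalues throughout the convex hull of the cycle.

(H3) $2\sum_{m>M}\max(-\Gamma_m,0)<\min_{m\le M}\Gamma_m$.

\noindent Then $(C_1,K)$ is an interior point of $\mathcal D_p^\eta$ for $\eta=4/(M+1)$.}

\medskip\noindent{\it Proof.} The two-cluster state and the cycle persist smoothly under small changes of $(C_1,K)$, and $(\Gamma_m)$ varies continuously in $\ell^1$. The hypotheses are therefore open, and it suffices to prove membership.

Place $n=\varepsilon qN$ active oscillators, the group $\mathcal J$, near the cycle. Place the other active oscillators, the group $\mathcal C$, near $A$, and the inactive ones near $I$. Let $B_j$ be their positions in the frame in which the mean of $\mathcal C$ is real. All estimates below use maximum norms over the oscillators. Since the coupling involves only averages, their constants are independent of $N$ and $\varepsilon$.

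{\it Trapping.} Near the cycle choose a transverse Floquet coordinate $r$, so that (\ref{driven}) reads $\theta'=\nu$, $r'=-\nu_\perp r+O(r^2)$ with $\nu_\perp>0$. Let $\xi$ collect the deviations of the two coherent groups, and let $y=(\xi,(r_j)_{j\in\mathcal J})$. The exact deviation $\bm\pi$ of the frame frequency and the drive is common to all oscillators and is $O(|\xi|+\varepsilon)$. We have
\begin{equation}\label{phase}
\theta_j'=\nu+\bm U(\theta_j,r_j)\cdot\bm\pi ,
\end{equation}
where $\bm U(\theta,r)$ is the sensitivity off the cycle.

At $\varepsilon=0$ the linearization in $\xi$ is block diagonal. It has the block $\mathsf A$ for the group means and copies of $J_A$ and $J_I$ for the deviations from the means. It acts on the $r_j$ through bounded terms. Use Lyapunov norms for the blocks and give the $r_j$ a small weight. By (H1), the logarithmic norm of $\partial_yy'$ is then at most $-2\nu_1+O(|y|+\varepsilon)$ for some $\nu_1>0$. Moreover
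\[
y'|_{y=0}=O(\varepsilon),\qquad\partial_\theta y',\ \partial_\theta\theta'=O(|y|+\varepsilon),\qquad\partial_y\theta'=O(1).
\]
So for a small fixed $\rho_0$ and all small $\varepsilon$, the open set $|y|<\rho_0$ is forward invariant, and eventually $|y|=O(\varepsilon)$.

Differences within the coherent groups obey linear equations with matrices close to $J_A$ and $J_I$, so they decay exponentially. This gives (i). By (H2), the Jacobian of (\ref{driven}) turns every vector in the same sense, at a rate bounded away from zero, throughout a neighborhood of the convex hull. This property survives averaging along a segment and adding the term $i\hat\Omega=O(\varepsilon)$. Hence every nonzero difference $B_j-B_k$ in $\mathcal J$ eventually turns steadily, which gives (ii).

{\it Volume.} We use the fact that a flow on a torus cannot expand volume exponentially along a set of orbits of positive measure. Fix $y(0)$, regard the solution as a function of $\theta(0)\in\mathbb T^n$, and put
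\[
\mathsf D=\frac{\partial\theta(\tau)}{\partial\theta(0)},\qquad
\mathsf R=\frac{\partial y(\tau)}{\partial\theta(0)}\,\mathsf D^{-1}.
\]
Then $\mathsf R(0)=0$ and
\[
\mathsf R'=\partial_\theta y'+(\partial_yy')\mathsf R-\mathsf R\,\partial_\theta\theta'-\mathsf R(\partial_y\theta')\mathsf R,\qquad
\mathsf D'=[\partial_\theta\theta'+(\partial_y\theta')\mathsf R]\,\mathsf D .
\]
The upper derivative of $\|\mathsf R\|$ is at most $-2\nu_1\|\mathsf R\|+O(|y|+\varepsilon)(1+\|\mathsf R\|)+O(\|\mathsf R\|^2)$. For small $\rho_0$, the matrix $\mathsf R$ therefore stays small and is eventually $O(\varepsilon)$, and $\det\mathsf D>0$ at all times.

The map $\theta(0)\mapsto\theta(\tau)$ has degree one, so the mean of $\det\mathsf D$ over $\mathbb T^n$ equals one. The set where $\det\mathsf D(\tau)>\tau^2$ thus has relative measure at most $\tau^{-2}$. The Borel-Cantelli lemma, applied at integer times, gives
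\begin{equation}\label{vol}
\limsup_{\tau\to\infty}\tau^{-1}\log\det\mathsf D\le0
\end{equation}
for almost every $\theta(0)$. By Fubini's theorem this holds for almost every initial condition in the trapping set.

{\it Incoherence.} We evaluate $(\log\det\mathsf D)'$ at late times by differentiating (\ref{phase}). The variation of the $r_j$ contributes a matrix of norm $O(\varepsilon^2)$, whose trace is $O(n\varepsilon^2)$. The variation of $\bm\pi$ contributes a matrix of norm $O(\varepsilon)$ and rank at most three, whose trace is $O(\varepsilon)$. Hence
\[
\frac1n(\log\det\mathsf D)'=\frac1n\sum_j\bm U'(\theta_j)\cdot\bm\pi+O(\varepsilon^2+\varepsilon/n).
\]
Up to errors $O(\varepsilon^2)$, the group means obey (\ref{lin}) with $\zeta=(\varepsilon/n)\sum_k[X(\theta_k)-A]$. Let $\Xi(\theta)$ and $\bm\Pi(\theta)$ be the periodic state and output of (\ref{lin}) for the input $X(\theta)-A$ with $\theta'=\nu$. Since $\theta_k'=\nu+O(\varepsilon)$, the difference $(u,d)-(\varepsilon/n)\sum_k\Xi(\theta_k)$ obeys a stable linear equation with forcing $O(\varepsilon^2)$. So eventually $\bm\pi=(\varepsilon/n)\sum_k\bm\Pi(\theta_k)+O(\varepsilon^2)$, and
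\[
\frac1{n\varepsilon}(\log\det\mathsf D)'=\frac1{n^2}\sum_{j,k}\bm U'(\theta_j)\cdot\bm\Pi(\theta_k)+O(\varepsilon+1/n).
\]

The function $\bm U'(\theta)\cdot\bm\Pi(\tilde\theta)$ differs from its average over common shifts of the two phases by $\nu(\partial_\theta+\partial_{\tilde\theta})\Psi$, for a smooth periodic $\Psi$. Along the solution this term has time average $O(\varepsilon)$. Also $\bm\Pi_m=\chi(im\nu)X_m$ for $m\neq0$. The shift average therefore contributes $\sum_{m\ge1}\Gamma_m|Z_m|^2$, where $Z_m=n^{-1}\sum_je^{im\theta_j}$. Write $\langle\cdot\rangle$ for the upper time average. Then (\ref{vol}) yields
\[
\Big\langle\sum_{m\ge1}\Gamma_m|Z_m|^2\Big\rangle\le O(\varepsilon+1/n).
\]
By (H3) and $|Z_m|\le1$, we get $\langle\sum_{m\le M}|Z_m|^2\rangle\le1$ for small $\varepsilon$ and large $n$.

The Fej\'er kernel $(M+1)^{-1}|\sum_{m=0}^Me^{im\theta}|^2$ is nonnegative, and it is at least $3(M+1)/4$ for $|\theta|\le1/M$. Its mean over all differences $\theta_j-\theta_k$ is at most $1+2\sum_{m\le M}|Z_m|^2$. So the fraction of pairs whose phases are within $1/M$ has upper time average at most $4/(M+1)$. As $\theta$ is uniformly continuous near the cycle, (iii) follows with $r_0$ independent of $N$. It remains to fix a small $\varepsilon_0$ and take $n=\lfloor\varepsilon_0qN\rfloor$. \hfill$\square$

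\medskip\noindent{\it The Takens-Bogdanov point.} At an equilibrium of (\ref{driven}) with $|B|^2=x$, the Jacobian has trace $2-4x$ and determinant $(1-2x)^2+(\Omega-2Cx)^2-s^2x^2$. Both vanish at $x=1/2$, $\Omega=C+s/2$. This is a Takens-Bogdanov point of the driven oscillator \cite{GP,CHR}. Substitution shows that it occurs at $G=G_*$, where
\begin{equation}\label{TB}
G_*=\sigma+is(\sigma^2-\tfrac12),\quad x_A=1+\sigma,\quad\Omega=s(\sigma+\tfrac12),\quad F^2=\tfrac14s^2(1+\sigma).
\end{equation}
The equilibrium $A$ is stable there for every $C\ge0$, since
\[
\operatorname{tr}J_A=-2-4\sigma,\qquad\det J_A=\tfrac14s^2(1+2\sigma)^2 .
\]
With $\phi=\gamma/2-\pi/4$ and $v=e^{2i\gamma}/\sqrt2$, the degenerate equilibrium is $B_*=ve^{-i\phi}$. We also have $A=\sqrt2\cos\phi$ and $h=-isv\cos\phi$. Define
\begin{equation}\label{Phi}
\Phi(\bm\pi)=-s\im\frac{i\hat\Omega B_*+\hat h}{v}=s\cos\phi\,(s\re f-\hat\Omega).
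\end{equation}

\medskip\noindent{\bf Lemma 2.} {\it There is a family $G_\delta\to G_*$, $\delta\downarrow0$, for which (H2) holds, with the following property. Let $\chi_\delta$ be transfer matrices that are uniformly bounded on the imaginary axis, and suppose that $\chi_\delta(z)\to\chi_*$ as $\delta\to0$ and $z\to0$ on that axis. If $\Phi(\chi_*v)>0$, then (H3) holds for any fixed $M$ and all small $\delta$.}

\medskip\noindent{\it Proof.} For a constant $\varpi$ to be chosen, take
\[
x=\tfrac12-\tfrac14\varpi\delta^2,\qquad\Omega=2Cx+\sqrt{\delta^2+s^2x^2-(1-2x)^2},\qquad F^2=x|1+i\Omega-cx|^2 .
\]
The equilibrium $A$ persists and defines $G_\delta$. There is also an equilibrium $B_\delta$ near $B_*$ with $|B_\delta|^2=x$, trace $\varpi\delta^2$ and determinant $\delta^2$. Writing $B=B_\delta(1+z)$ gives
\[
z'=(1+i\Omega)z-cx\,(2z+\bar z+z^2+2|z|^2+z|z|^2).
\]
Put $z=e^{i\phi}(y_1+iy_2)$. At $\delta=0$ the linear part is $y_1'=-sy_2$, $y_2'=0$. The coefficient of $y_1^2$ in $y_2'$ is
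\[
-\tfrac s2(\cos3\phi+2\cos\phi)=-a_2/s,\qquad a_2=\tfrac12s^2(1+2\sigma)\cos\phi>0 .
\]
The linear part changes by $O(\delta^2)$ and has determinant $\delta^2$. So the scaling $y_1=\delta^2Y/a_2$, $y_2=-\delta^3V/(sa_2)$, $T=\delta\tau$ gives a system, smooth in $\delta$, of the form
\begin{equation}\label{nf}
Y_T=V+O(\delta),\qquad V_T=-Y+Y^2+O(\delta).
\end{equation}
The divergence of (\ref{driven}) is $2-4|B|^2$. That of (\ref{nf}) is therefore $\delta(\varpi-k_0Y)+O(\delta^2)$, with $k_0=4\cos\phi/a_2>0$.

At $\delta=0$ the energy $E=V^2/2+Y^2/2-Y^3/3$ is conserved. Small orbits have frequency $\omega(E)=1-5E/6+O(E^2)$, and the mean of $Y$ over the region they enclose is $\bar Y(E)=E/2+O(E^2)$. Both functions are analytic. Fix a small $E_0>0$ with $\omega'(E_0)<0$, $\bar Y'(E_0)>0$ and $|Y|<1/4$ on the orbit, and put $\varpi=k_0\bar Y(E_0)$.

By Green's theorem, the energy gained in one revolution is $\delta\iint(\varpi-k_0Y)\,dY\,dV+O(\delta^2)$, where the integral is over the enclosed region. This integral has a simple zero with negative slope at $E_0$. The implicit function theorem for the return map \cite{GH} gives a hyperbolic attracting limit cycle, $O(\delta)$-close in $C^1$ to the orbit $(Y(\theta),V(\theta))$ of energy $E_0$. On its convex hull the Jacobian of (\ref{nf}) has eigenvalues $\pm i\sqrt{1-2Y}+O(\delta)$. This proves (H2). It also shows that $\nu=\delta\omega+O(\delta^2)$ and
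\begin{equation}\label{Xlim}
\delta^{-2}(X-B_\delta)\to vY(\theta)/a_2\quad\text{in }C^1 .
\end{equation}

To find the sensitivity, write (\ref{nf}) in energy and angle variables as $E_T=\delta H_1$, $\vartheta_T=\omega(E)+\delta H_2$. At $\delta=0$ and $E=E_0$, the mean of $H_1$ over $\vartheta$ is zero and that of $\partial_EH_1$ is a negative number $-\Lambda_0$. On the cycle, $\theta_E=\partial_E\theta$ and $\theta_\vartheta=\partial_\vartheta\theta$ satisfy the normalization and adjoint equations
\[
\delta H_1\theta_E+(\omega+\delta H_2)\theta_\vartheta=\nu/\delta,\qquad
(\theta_E)_T=-\delta(\partial_EH_1)\theta_E-(\omega'+\delta\partial_EH_2)\theta_\vartheta .
\]
Eliminating $\theta_\vartheta$ gives, for $\Theta=\delta\theta_E$,
\[
\Theta_T=-\delta\big[(\partial_EH_1-\omega'H_1/\omega+O(\delta))\,\Theta+\omega'+O(\delta)\big].
\]
The periodic solution of this scalar linear equation is $\Theta=\omega'/\Lambda_0+O(\delta)$, and then $\theta_\vartheta=O(1)$. Thus $\delta\,\partial_V\theta=(\omega'/\Lambda_0)V+O(\delta)$ and $\delta\,\partial_Y\theta=O(1)$.

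A perturbation $\bm\pi$ changes $dV/d\tau$ by $\delta^{-3}[a_2\Phi(\bm\pi)+O(\delta)]$ and $dY/d\tau$ by $O(\delta^{-2})$. Consequently, uniformly in $\theta$,
\begin{equation}\label{Ulim}
\delta^4\,\bm U(\theta)\cdot\bm\pi\to a_2(\omega'/\Lambda_0)V(\theta)\,\Phi(\bm\pi).
\end{equation}
By (\ref{Xlim}) and (\ref{Ulim}), the sequences $\delta^{-2}mX_m$ and $\delta^4\bm U_m$ converge in $\ell^2$. The matrices $\chi_\delta(-im\nu)$ are bounded and tend to $\chi_*$ for each $m$. Using $V_m=im\omega Y_m$ and the Cauchy-Schwarz inequality in (\ref{Gam}), we obtain
\begin{equation}\label{Glim}
\delta^2\Gamma_m\to\frac{2\omega|\omega'|}{\Lambda_0}\,\Phi(\chi_*v)\,m^2|Y_m|^2\quad\text{in }\ell^1 .
\end{equation}
Finally, $Y$ is an affine function of the square of the Jacobi function sn. Its $m$th Fourier coefficient is a nonzero constant times $m\mathfrak q^m/(1-\mathfrak q^{2m})$ in absolute value, where $0<\mathfrak q<1$ is the nome \cite{DLMF}. Every term of the limit (\ref{Glim}) is therefore positive, and (H3) follows. \hfill$\square$

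\medskip
Thus one number decides whether all harmonics of the interaction are repulsive in the limit. The mechanism is that a leading oscillator loses energy and so speeds up. It is akin to the dephasing near a saddle described in Ref.~\onlinecite{HaKK}. We next show that this number has the required sign.

\medskip\noindent{\bf Lemma 3.} {\it Let $G=G_*$. If (H1) holds, $x_I\le1/2$ and $\lambda\ge s/2$, then $\Phi(\chi(0)v)>0$. The same conclusion holds for $p=0$, with $\kappa=G$ and the inactive variables omitted.}

\medskip\noindent{\it Proof.} Consider the stationary solution of (\ref{lin0}) with $\zeta=v$. Adding one imaginary constant to $\alpha$, $\iota$ and $f$ changes neither the equations nor $\Phi$, so we may take $f$ real. The pair $(\hat\Omega,f)$ determines $\alpha$ and $\iota$, and hence the first order changes
\[
\hat G=-i\hat\Omega+c\hat x_A=G(f-\alpha),\qquad\hat L=-i\hat\Omega+c\hat x_I=L(f-\iota).
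\]
Define the real linear map $\mathcal M(\hat\Omega,f)=q\hat G/G^2+p\hat L/L^2$. The last equation of (\ref{lin0}) becomes $\mathcal M(\hat\Omega,f)=qv/h=iq/(s\cos\phi)$.

We first show that $\det\mathcal M>0$. With $\hat\Omega=\zeta=0$, the four-dimensional system (\ref{lin0}) has the rotation mode $\alpha=\iota=i$, and $\mathsf A$ describes the quotient by this mode. Its characteristic polynomial is therefore
\[
z\det(z-\mathsf A)=\det(z-J_A)\det(z-J_I)\det\mathcal N(z),
\]
where
\[
\mathcal N(z)=1-\frac{q\kappa}G(z-J_A)^{-1}G-\frac{p\kappa}L(z-J_I)^{-1}L
\]
and complex numbers act as real $2\times2$ matrices. By definition $\mathcal N(0)1=\kappa\mathcal M(0,1)$. The identities $J_Ai=-Gi$ and $J_Ii=-Li$ give $\mathcal N(z)i=-z\kappa\mathcal M(1,0)+O(z^2)$. Comparing the terms of order $z$,
\[
\det(-\mathsf A)=|\kappa|^2\det J_A\,\det J_I\,\det\mathcal M ,
\]
so $\det\mathcal M>0$ by (H1). For $p=0$ the factor $\det J_I$ is absent and $\mathsf A=-2x_A$.

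Write $(\hat\Omega,f)=\hat\Omega\,(1,1/s)+(f-\hat\Omega/s)(0,1)$. Cramer's rule and (\ref{Phi}) give
\begin{equation}\label{cramer}
\Phi(\chi(0)v)=\frac{sq\,\re\mathcal M(1,1/s)}{\det\mathcal M}.
\end{equation}
Now set $(\hat\Omega,f)=(1,1/s)$. Linearizing $x_A|G|^2=x_I|L|^2=F^2$ yields
\[
\hat x_A=\frac{2x_A(|G|^2/s+\im G)}{\det J_A},\qquad
\hat x_I=\frac{2x_I(|L|^2/s+\im L)}{\det J_I}.
\]
By (\ref{TB}), $\hat x_A=2(1+\sigma)(2\sigma-1)/[s(1+2\sigma)]$, and so
\[
\re\frac{\hat G}{G^2}=\frac4{s^2}\sin4\gamma-\frac4s\,\hat x_A\cos3\gamma=\frac{8(1-\sigma)}{s^3}>0 .
\]

For the inactive term write $L=\ell_1-i\ell_2$. Then $\ell_1\ge s/2$ and $\ell_2\ge s(1+\sigma)/2=2F^2/s$. Since $x_I\le1/2$,
\[
\det J_I=|L|^2+2x_I(\ell_1-C\ell_2)\ge|L|^2-s\ell_2=\ell_1^2-s^2/4+(\ell_2-s/2)^2\ge0 .
\]
It follows that $s|L|^2|\hat x_I|\le2F^2\le s\ell_2$, whence
\[
|L|^4\re\frac{\hat L}{L^2}\ge2\ell_1\ell_2-s|L|^2|\hat x_I|\ge(2\ell_1-s)\ell_2\ge0 .
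\]
So the numerator of (\ref{cramer}) is positive. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 2(a).} Fix $p$, and fix $M$ with $4/(M+1)\le\eta$. We first solve the self-consistency equations for $G$ near $G_*$.

At $G=G_*$ and for $\lambda\ge\beta$, the function $x|\lambda-i\Omega+cx|^2$ has derivative
\[
(\lambda+2x)^2+(\Omega-2Cx)^2-s^2x^2\ge\lambda^2\qquad(0\le x\le\tfrac12),
\]
and at $x=1/2$ it exceeds $F^2$ by $(\lambda^2+\lambda)/2$. So it equals $F^2$ at a unique $x_I\in(0,1/2)$. The derivative there is $\det J_I$, and $\operatorname{tr}J_I=-2\lambda-4x_I$, so $J_I$ is stable.

Define $\kappa$ as a function of $\lambda$ by (\ref{sc}). Since $\arg G_*=2\gamma-\pi/2$ and $-\pi/2<\arg L<0$, this function is bounded and has $k>0$. Thus $\lambda-k-\beta(1+k)$ is negative at $\lambda=\beta$ and positive for large $\lambda$. The construction and these two signs persist for $G$ near $G_*$. For $G=G_\delta$ we therefore obtain a root $\lambda_\delta>\beta$ of (\ref{lam}), bounded as $\delta\to0$. It has $k>0$ and so corresponds to admissible parameters $(C_1,K)$. Pass to a sequence of $\delta$ along which $\lambda_\delta$ converges to a root $\lambda$ for $G_*$.

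We check (H1) at this limit. The set $\{z:\re(1/z)\ge\sigma\}$ is a disc or a half plane, apart from the origin, and it contains $1/G_*$ and $1/L$. By convexity $k\ge\sigma$. Hence
\[
\lambda\ge\lambda_0:=\sigma+\beta(1+\sigma),\qquad S_0\ge\lambda_0-\tfrac12\max(s-2,0).
\]
We claim that
\begin{equation}\label{ineq}
\lambda_0>\tfrac12s^2+\tfrac12\max(s-2,0).
\end{equation}
For $C\le2$ it suffices that $1+2\sigma>1/[2(1-\sigma^2)]+0.12$. This holds at $\sigma=0$ and at $\sigma=2/\sqrt5$, and in between by convexity. For $C\ge2$ we have $\beta\ge(s^2-3)/2$, and (\ref{ineq}) follows from $\sigma(s-1)>1$.

Next, since $0<\ell_2\le s(\sigma+1/2)$ and $s^2(\sigma^2-1/2)=s^2/2-1$,
\[
\re(G_*\bar L)=\sigma\ell_1-s(\sigma^2-\tfrac12)\ell_2\ge\sigma\lambda_0-(\sigma+\tfrac12)\max(\tfrac12s^2-1,0).
\]
The right side is nonnegative in each of three cases.
\begin{itemize}
\item For $\sigma\le1/\sqrt2$ the last term vanishes.
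\item For $1/\sqrt2<\sigma<3/4$ we have $s^2/2-1<1/7$ and $\lambda_0\ge1$.
\item For $\sigma\ge3/4$ we use $s^2/2-1\le\beta+1/2$ and $\beta\ge1$. These give the lower bound $(\sigma^2-\frac12)\beta+\sigma^2-\frac\sigma2-\frac14\ge2\sigma^2-\frac\sigma2-\frac34\ge0$.
\end{itemize}
Consequently $|P|=p|G_*|^2/|pG_*+qL|\le|G_*|=s/2$. By (\ref{ineq}), $s|P|<S_0$ and $\lambda>s/2$.

So (H1) holds at the limit by (\ref{gain}), and Lemma 3 applies. The matrices in (\ref{lin}) converge along our sequence. Hence (H1) holds for small $\delta$, and Lemma 2 applies with $\chi_*=\chi(0)$. Lemma 1 completes the proof. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 2(b).} Put $K=a-q\varrho$. The equations of the two-cluster state can be written as
\[
\frac1G=\frac{\varrho}{K(1+iC_1)}-\frac p{qL},\qquad
qL=\frac{b+K}\varrho+q(cx_I-i\Omega),\qquad x_I|qL|^2=q^2F^2 ,
\]
where $\Omega$ and $F^2$ are smooth functions of $G$. At $q=0$ they have the nondegenerate solution $G=\mathcal G(C_1)/\varrho$, $x_I=0$. By the implicit function theorem there is a solution
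\begin{equation}\label{limitG}
G=\mathcal G(C_1)/\varrho+O(q),\qquad x_I=O(q^2),
\end{equation}
uniformly for $(C_1,\varrho)$ near $(C_1^*,\varrho^*)$.

In this limit $P$ and $q\kappa$ are bounded, $Q$ and $S$ are $O(1/q)$, and $S_0=b/(q\varrho)+O(1)$. Thus (H1) holds for small $q$, by (\ref{gain}). On the imaginary axis the second equation of (\ref{lin}) gives $d=O(|\zeta|)+O(q|u|)$, and the first then gives $u=O(|\zeta|)$. So $\chi$ is bounded there, uniformly in $q$.

The maps $q\mathsf S$ and $q(Q-q\kappa)$ have the same invertible limit. Hence $d\to-\zeta/A$, uniformly for bounded imaginary $z$, and $Pd-q\kappa\zeta/A\to-G\zeta/A$. Therefore $\chi$ converges, locally uniformly on the imaginary axis, to the transfer matrix $\chi^0$ of
\[
u'=-2x_Au+\re(G\zeta/A),\qquad\hat\Omega=2Cx_Au-\im(G\zeta/A),\qquad\hat h=G(Au+\zeta).
\]
This is (\ref{lin}) for a population without inactive oscillators and with coupling $\kappa=G$.

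By Lemma 3 with $p=0$ and Lemma 2, conditions (H2) and (H3) hold for $\chi^0$ at $G_\delta$ when $\delta$ is small. They then hold on a closed disc about $G_\delta$. Let $\mathcal V$ be the preimage of the interior of this disc under $\mathcal G(C_1)/\varrho$. It does not depend on $q$, and it can be taken as close to $(C_1^*,\varrho^*)$ as we wish.

The series $\sum_mm|\bm U_m||X_{-m}|$ converges uniformly near the disc. So $(\Gamma_m)$ converges in $\ell^1$ as $q\to0$, uniformly on $\mathcal V$. Hence (H1)--(H3) hold throughout $\mathcal V$ for small $q$, and Lemma 1 applies. The amplitudes and the frequency stated in Section III follow from (\ref{scale}) and (\ref{limitG}). \hfill$\square$

\section{Summary and Discussion}

We have shown that aging does not destroy amplitude mediated chimeras in the model (\ref{model}). At the oscillator parameters of Ref.~\onlinecite{MS} they exist for every $p<1$ and all large $N$, they last for all time, and they arise from almost every point of an open set of initial conditions. At any shear and damping, and over a bounded range of $C_1$, their domain contracts to the line $K=a$ with an area of exact order $1-p$. Equation (\ref{limitG}) explains this rate. For large $p$ the active oscillators feel the effective coupling $(1-p)\,\mathcal G(C_1)/(a-K)$, which is of order one only when $a-K$ is of order $1-p$.

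The construction does not need inactive oscillators when $C>0$. Taking $\kappa=G_\delta$ in Lemmas 1--3 gives permanent chimeras in the model of Ref.~\onlinecite{SS} at every nonzero shear.

The chimeras constructed here differ from the chaotic ones seen in simulations \cite{SS,HKK,MS}, and they lie in a different part of the bistable region of the driven oscillator. Their incoherent group holds a small fraction of the active oscillators. It moves on a small cycle with squared amplitude near $(a-K)/2$, compared with $(1+\sigma)(a-K)$ for the active cluster. This cycle does not enclose the origin, so the members of the group wind around one another without slipping in phase relative to the cluster. Their incoherence is proved as a time average, and the parameter window depends on $\eta$. Theorem 1 constrains the chaotic states as well, but we have not proved that those states exist. We have also not optimized the constant in Theorem 1(b), nor determined whether the area divided by $1-p$ has a limit.

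\begin{thebibliography}{99}
\bibitem{KB} Y. Kuramoto and D. Battogtokh, Nonlin. Phenom. Complex Syst. {\bf 5}, 380 (2002).
\bibitem{AS} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. {\bf 93}, 174102 (2004).
\bibitem{PA} M. J. Panaggio and D. M. Abrams, Nonlinearity {\bf 28}, R67 (2015).
\bibitem{SS} G. C. Sethia and A. Sen, Phys. Rev. Lett. {\bf 112}, 144101 (2014).
\bibitem{HR} V. Hakim and W.-J. Rappel, Phys. Rev. A {\bf 46}, R7347 (1992).
\bibitem{NK} N. Nakagawa and Y. Kuramoto, Prog. Theor. Phys. {\bf 89}, 313 (1993).
\bibitem{GP} P. Glendinning and M. Proctor, Int. J. Bifurcation Chaos {\bf 3}, 1447 (1993).
\bibitem{CHR} M.-L. Chabanol, V. Hakim, and W.-J. Rappel, Physica D {\bf 103}, 273 (1997).
\bibitem{SK} L. Schmidt and K. Krischer, Phys. Rev. Lett. {\bf 114}, 034101 (2015).
\bibitem{HKK} K. H\"ohlein, F. P. Kemeth, and K. Krischer, arXiv:1905.00218 (2019).
\bibitem{KHK} F. P. Kemeth, S. W. Haugland, and K. Krischer, arXiv:1807.11231 (2018).
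\bibitem{KFHK} F. P. Kemeth, B. Fiedler, S. W. Haugland, and K. Krischer, arXiv:2010.06221 (2020).
\bibitem{TWK} N. Thom\'e, M. Wolfrum, and K. Krischer, arXiv:2503.13616 (2025).
\bibitem{CP} P. Clusella and A. Politi, arXiv:1810.01281 (2018).
\bibitem{DN1} H. Daido and K. Nakanishi, Phys. Rev. Lett. {\bf 93}, 104101 (2004).
\bibitem{DN2} H. Daido and K. Nakanishi, Phys. Rev. E {\bf 75}, 056206 (2007).
\bibitem{MS} R. Mukherjee and A. Sen, {\it Amplitude mediated chimera states with active and inactive oscillators}, arXiv:1710.09608 (2017).
\bibitem{AB} P. Ashwin and O. Burylko, Chaos {\bf 25}, 013106 (2015).
\bibitem{class} F. P. Kemeth, S. W. Haugland, L. Schmidt, I. G. Kevrekidis, and K. Krischer, Chaos {\bf 26}, 094815 (2016).
\bibitem{Gu} J. Guckenheimer, J. Math. Biol. {\bf 1}, 259 (1975).
\bibitem{GH} J. Guckenheimer and P. Holmes, {\it Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York, 1983), Secs. 4.6 and 7.3.
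\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Eq. 22.11.13.
\bibitem{HaKK} S. K. Han, C. Kurrer, and Y. Kuramoto, Phys. Rev. Lett. {\bf 75}, 3190 (1995).
\end{thebibliography}

\end{document}
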